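\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\setlist[enumerate]{itemsep=3pt,topsep=3pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\begin{document}

\title[Small epimorphic subgroups]{A short construction of small epimorphic subgroups of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subgroup $H$ of a linear algebraic group $G$ is epimorphic if morphisms from $G$ are determined by their restrictions to $H$. Testerman and Thomas showed that every simple algebraic group in positive characteristic has a proper epimorphic subgroup of dimension at most five. We give a short elementary proof of this, using only root subgroups and the Dynkin diagram. A further argument, based on Kempf's instability theorem, lowers the bound to three.
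\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a linear algebraic group over an algebraically closed field. A closed subgroup $H\leq G$ is \emph{epimorphic} if any two morphisms of linear algebraic groups $G\to K$ which agree on $H$ are equal.

Parabolic subgroups are epimorphic, but a simple group has much smaller examples. Over $\mathbb C$, Bien and Borel \cite{BB1} found epimorphic subgroups of dimension three. In positive characteristic, Simion and Testerman \cite{SimTe} showed that three is the least possible dimension when $G$ has rank two. Testerman and Thomas \cite[Theorem~1]{TT} then obtained the following bound in arbitrary rank.

\begin{theorem}\label{mainthm}
Every simple algebraic group $G$ over an algebraically closed field of characteristic $p>0$ has a proper epimorphic subgroup of dimension at most $5$.
\end{theorem}

The proof in \cite{TT} generates $G$ by one subgroup of type $A_1$ and a small unipotent group. Generation is checked in more than a dozen cases, using classification results for maximal and irreducible subgroups and tables of small representations. Our main purpose is to give a proof which needs none of these. We use up to four subgroups of type $A_1$, read off from the Dynkin diagram, and a commutator calculation shows that they generate $G$. The dimension stays small because the epimorphic subgroup need not contain a Borel subgroup of each of them: a single $1$-dimensional torus does the work of all four maximal tori. No prime requires separate treatment.

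At the cost of two general theorems from invariant theory, the same setting gives a better bound.

\begin{theorem}\label{mainthm2}
Every simple algebraic group $G$ of rank at least two over an algebraically closed field of characteristic $p>0$ has a solvable epimorphic subgroup of dimension $3$.
\end{theorem}

In \cite{TT}, dimension three is attained for certain types, and for all types when $p$ is at least the Coxeter number. Simion and Testerman expect that dimension two never occurs in rank at least two; we do not address that question. Theorem~\ref{mainthm2} is proved in Section~\ref{sec:three}, which plays no part in the proof of Theorem~\ref{mainthm}.

The general theory of epimorphic subgroups is due to Bien and Borel \cite{BB1,BB2}, and Brion \cite{Brion} has extended it to group schemes. We borrow several ideas from earlier work. The criterion in terms of fixed vectors comes from \cite{BB1}. Diagonal subgroups with field twists in geometric progression are taken from \cite[Section~3]{TT}. The abelian subalgebra obtained by giving the simple roots alternating signs appears, in characteristic zero, in Panyushev's work on the related notion of a wide subalgebra \cite[Example~4.5 and Proposition~4.6]{Pan}. Finally, Lemma~\ref{lem:dichotomy} is a weak form of Sukhanov's description of observable subgroups (see \cite{Gross}), which Petukhov \cite{Pet} applied to epimorphic subgroups in characteristic zero.

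\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Throughout, $G$ is a simple algebraic group of rank $l$ over an algebraically closed field $k$ of characteristic $p>0$. Subgroups are closed, and modules are rational and finite-dimensional. Fix a maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_l$, numbered as in \cite{Bourb}. We call $1,\dots,l$ the \emph{nodes} of the Dynkin diagram. The basic facts about root subgroups used below can be found in \cite{Spr}.

As the diagram is a tree, we may choose roots $\beta_i=\pm\alpha_i$ so that adjacent nodes receive opposite signs. Set $a_{ij}=\langle\beta_i,\beta_j^\vee\rangle$. Then $a_{ii}=2$, and for $i\neq j$ the integer $a_{ij}$ is positive if $i$ and $j$ are adjacent and zero otherwise. Let $U_{\beta_i}=\{x_i(t)\mid t\in k\}$ be the root subgroup of $\beta_i$, let $G_i=\langle U_{\beta_i},U_{-\beta_i}\rangle$, and let $\varphi_i:\SL_2\to G_i$ be the usual surjection, so that
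\[
\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix}=x_i(t),\qquad
\varphi_i\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}=\beta_i^\vee(s).
\]
The subgroups $G_i$ generate $G$. If $i\neq j$ are not adjacent then $G_i$ and $G_j$ commute. If they are adjacent then $a\beta_i+b\beta_j$ is not a root for any $a,b>0$, since its coefficients have opposite signs. Hence, by the commutator formula, \emph{the groups $U_{\beta_1},\dots,U_{\beta_l}$ commute with one another}.

A \emph{weighting} is a sequence $c_1,\dots,c_l$ of positive integers. Given a weighting, we write
\[
\lambda=\sum_i c_i\beta_i^\vee,\qquad S=\lambda(k^*)\leq T,\qquad
w_i=\langle\beta_i,\lambda\rangle=\sum_j a_{ij}c_j .
\]
Only ratios will matter, so we may specify a weighting by positive rational numbers and then clear denominators.

\subsection{General strategy}

We need only the easy direction of the criterion in \cite[Th\'eor\`eme~1]{BB1}.

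\begin{lem}\label{lem:fixed}
Let $H\leq G$. If $V^H=V^G$ for every $G$-module $V$, then $H$ is epimorphic in $G$.
\end{lem}

\begin{proof}
Suppose that $\psi_1,\psi_2:G\to K\leq\mathrm{GL}(W)$ agree on $H$. Let $G$ act on $\mathrm{End}(W)$ by $g\cdot f=\psi_1(g)f\psi_2(g)^{-1}$. The identity map is fixed by $H$, hence by $G$, and so $\psi_1=\psi_2$.
\end{proof}

Fix a weighting. We call a partition of the nodes \emph{admissible} if any two nodes $i,j$ in the same part are non-adjacent and satisfy
\[
c_i/c_j=w_i/w_j\in\{p^e\mid e\in\mathbb Z\}.
\]
Let $I$ be a part of such a partition, and let $c_I$ and $w_I$ be the least values of $c_i$ and $w_i$ on $I$. For $i\in I$ we then have $c_i=q_ic_I$ and $w_i=q_iw_I$ with $q_i\in\{1,p,p^2,\dots\}$. Since the $G_i$ with $i\in I$ commute, there is a homomorphism
\[
\varphi_I:\SL_2\to G,\qquad g\mapsto\prod_{i\in I}\varphi_i\bigl(g^{(q_i)}\bigr),
\]
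where $g^{(q)}$ is obtained by raising the entries of $g$ to the power $q$. Let $J_I$ be its image. On upper unitriangular and diagonal matrices, $\varphi_I$ restricts to
\[
y_I(t)=\prod_{i\in I}x_i(t^{q_i})\qquad\text{and}\qquad h_I=\sum_{i\in I}q_i\beta_i^\vee,
\]
respectively. Note that $\lambda=\sum_I c_Ih_I$. Let $X$ be the subgroup generated by all the $J_I$.

\begin{prop}\label{prop:main}
Given an admissible partition with $r$ parts, let $H$ be generated by $S$ and the groups $y_I(k)$. Then $H$ is a solvable subgroup of dimension at most $r+1$, and $V^H\subseteq V^X$ for every $G$-module $V$. In particular, if $X=G$ then $H$ is a proper epimorphic subgroup of $G$.
\end{prop}

\begin{proof}
The groups $y_I(k)$ commute with one another, and $\lambda(s)y_I(t)\lambda(s)^{-1}=y_I(s^{w_I}t)$. So $H$ is a homomorphic image of a semidirect product $k^r\rtimes k^*$, which gives the first assertion.

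Let $v\in V^H$, and let $\mu$ be a $T$-weight in which $v$ has a nonzero component. In any $\SL_2$-module, the fixed space of the upper unitriangular group is spanned by maximal vectors, and these have non-negative weight. Applying this to $\varphi_I$ gives $\langle\mu,h_I\rangle\geq0$ for every $I$. On the other hand $S$ fixes $v$, so
\[
0=\langle\mu,\lambda\rangle=\sum_I c_I\langle\mu,h_I\rangle .
\]
The $c_I$ are positive, so every $\langle\mu,h_I\rangle$ is zero. Thus $v$ is fixed by $h_I(k^*)$ as well as by $y_I(k)$. The map $g\mapsto\varphi_I(g)v$ therefore factors through the flag variety $\mathbb P^1$ of $\SL_2$, and so it is constant. Hence every $J_I$ fixes $v$. The last assertion follows from Lemma~\ref{lem:fixed}.
\end{proof}

Call a node $i$ \emph{good} if $G_i\leq X$. Then $X=G$ as soon as all nodes are good, and the next lemma lets us verify this one node at a time.

\begin{lem}\label{lem:good}
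Let $j$ be a node in the part $I$. Suppose that for each $m\in I\setminus\{j\}$, either $m$ is good or some good node is adjacent to $j$ but not to $m$. Then $j$ is good.
\end{lem}

\begin{proof}
Among the elements $u=\prod_{n\in I}x_n(t_n)$ of $X$ with $t_j\neq0$, of which $y_I(1)$ is one, choose one with as few nontrivial factors as possible. Suppose that $t_m\neq0$ for some $m\neq j$. Then $m$ is not good, as otherwise we could cancel the factor $x_m(t_m)$. So some good node $i$ is adjacent to $j$ but not to $m$. As $i\notin I$, we have $a_{mi}=0<a_{ji}$. For every $s\in k^*$, the group $X$ contains
\[
\beta_i^\vee(s)\,u\,\beta_i^\vee(s)^{-1}u^{-1}=\prod_{n\in I}x_n\bigl((s^{a_{ni}}-1)t_n\bigr).
\]
If $s^{a_{ji}}\neq1$ then the factor at $j$ survives while the factor at $m$ does not, contrary to the choice of $u$.

Hence $X\cap G_j$ contains the noncentral element $u=x_j(t_j)$ of $G_j$. Moreover, $X\cap G_j$ is normal in $G_j$, because $J_I\leq X$ normalises $G_j$ and induces all of its inner automorphisms. Proper normal subgroups of $G_j$ are central, so $G_j\leq X$.
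\end{proof}

To prove Theorem~\ref{mainthm} it now suffices to find a weighting and an admissible partition into at most four parts for which every node is good. A node which forms a part by itself is always good. So if $l\leq4$ we take any weighting and the partition into single nodes. In the next two sections we assume that $l\geq5$.

\section{Proof of Theorem \ref{mainthm} for $G$ of classical type}\label{sec:classical}

\subsection{$G$ of type $A_l$, $B_l$ or $C_l$}

Take $c_i=p^i$ for $i<l$ and $c_l=p^l/a_{l-1,l}$. Then $w_i=(p^{-1}+2+p)c_i$ for $2\leq i\leq l-1$, so the following partition is admissible:
\[
\{1\},\qquad\{l\},\qquad\{i\text{ even}\mid 2\leq i\leq l-1\},\qquad\{i\text{ odd}\mid 2\leq i\leq l-1\}.
\]
The node $1$ is good. If $j>1$ and all nodes less than $j$ are good, then $j$ is good by Lemma~\ref{lem:good}, since $j-1$ is adjacent to $j$ and to no greater node. So all nodes are good.

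\subsection{$G$ of type $D_l$}

Take $c_i=p^i$ for $i\leq l-2$, together with $c_{l-1}=p^{l-3}$ and $c_l=p^{l-1}-p^{l-3}$. Then $w_i=(p^{-1}+2+p)c_i$ for $2\leq i\leq l-2$, and $w_i=(2+p)c_i$ for $i\in\{1,l-1\}$. So the following partition is admissible:
\[
\{1,l-1\},\qquad\{l\},\qquad\{i\text{ even}\mid 2\leq i\leq l-2\},\qquad\{i\text{ odd}\mid 2\leq i\leq l-2\}.
\]
The node $l$ is good, and by Lemma~\ref{lem:good} so is its only neighbour $l-2$. As $l\geq5$, the node $l-2$ is adjacent to $l-1$ but not to $1$, so $l-1$ is good. Finally, the nodes $j=l-3,\dots,1$ are good in turn, since $j+1$ is adjacent to $j$ and to no smaller node.

\section{Proof of Theorem \ref{mainthm} for $G$ of exceptional type}\label{sec:exceptional}

Since $l\geq5$, the group $G$ has type $E_l$. Its diagram is the path $1,3,4,\dots,l$ with the node $2$ joined to $4$. Take all $c_i=1$, so that $w_i-2$ is the number of neighbours of $i$. The following partitions are then admissible.
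\[
\begin{array}{|c|llll|}
\hline
G&\multicolumn{4}{c|}{\text{parts}}\\
\hline
E_6&\{4\}&\{6\}&\{3,5\}&\{1,2\}\\
E_7&\{4\}&\{6\}&\{3,5\}&\{1,2,7\}\\
E_8&\{4\}&\{6\}&\{3,5,7\}&\{1,2,8\}\\
\hline
\end{array}
\]
The nodes $4$ and $6$ are good, and by Lemma~\ref{lem:good} so is their only common neighbour $5$. The lemma now applies to $j=3,2,1,7,8$ in this order (omitting $j>l$), using the good neighbours $4,4,3,6,7$ respectively. This completes the proof of Theorem~\ref{mainthm}.\qed

\section{Proof of Theorem \ref{mainthm2}}\label{sec:three}

Let $l\geq2$ and $A=U_{\beta_1}\cdots U_{\beta_l}$. For any weighting, Proposition~\ref{prop:main} applied to the partition into single nodes gives
\begin{equation}\label{eq:SA}
V^{SA}=V^G\quad\text{for every $G$-module $V$.}
\end{equation}
We shall replace $A$ by a $2$-dimensional subgroup which has the same invariant subspaces on the Lie algebra $L(G)$.

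We quote two results. Fix a positive definite, integer-valued, Weyl-invariant symmetric bilinear form on the cocharacters of $T$. By conjugation it gives such a form for every maximal torus, and a length $\|\eta\|$ for every cocharacter $\eta$ of $G$. Let $P(\eta)$ be the parabolic subgroup associated with $\eta$; its roots are those $\gamma$ with $\langle\gamma,\eta\rangle\geq0$. For a nonzero vector $v$ in a $G$-module, let $\nu(v,\eta)$ be the least $\eta$-weight in which $v$ has a nonzero component.

\begin{enumerate}
\item[(R)] (Richardson \cite[Theorem~A]{Rich}.) If $M\leq G$ and $G/M$ is affine, then $M^\circ$ is reductive.
\item[(K)] (Kempf \cite[Theorem~3.4 and Corollary~3.5]{Kempf}.) If $v\neq0$ and $0\in\overline{Gv}$, then $\nu(v,\eta)/\|\eta\|$ attains a positive maximum on the nonzero cocharacters of $G$. There is a proper parabolic subgroup $P$, containing the stabiliser $G_v$, such that every maximal torus of $P$ has a cocharacter $\eta$ which attains this maximum and satisfies $P=P(\eta)$.
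\end{enumerate}

\begin{lem}\label{lem:dichotomy}
Let $H$ be a connected subgroup of $G$ which contains $S$ and is not epimorphic. Then $H$ lies in a proper connected subgroup $M$ of $G$ such that either
\begin{enumerate}
\item $M$ is reductive, or
\item $M$ is parabolic, and is the stabiliser of a line in a $G$-module spanned by an $S$-fixed vector.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fixed}, some $G$-module $V$ contains a vector $v$ with $H\leq G_v\neq G$. If $Gv$ is closed then $G/G_v$ is affine, being finite over $Gv$, and (i) holds with $M=G_v^\circ$ by (R).

Otherwise, choose $f\in k[V]$ vanishing on the nonempty closed set $\overline{Gv}\setminus Gv$ but not at $v$, and let $E$ be the span of the $G$-translates of $f$. Replacing $v$ by its image under the evaluation map $V\to E^*$, we may assume that $v\neq0$ and $0\in\overline{Gv}$. Take $P\geq H$ as in (K), a maximal torus $T'$ of $P$ containing $S$, and the corresponding cocharacter $\eta$ of $T'$. Since $S$ fixes $v$, we have $\nu(v,N\eta\pm\lambda)=N\nu(v,\eta)$ for all integers $N>0$. By maximality $\|N\eta\pm\lambda\|\geq N\|\eta\|$ for all such $N$, and so $(\eta,\lambda)=0$.

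Thus the character $\chi=(\eta,\,\cdot\,)$ of $T'$ is trivial on $S$. For each root $\gamma$, the integers $\langle\chi,\gamma^\vee\rangle$ and $\langle\gamma,\eta\rangle$ are positive multiples of one another. So $\chi$ is dominant for a Borel subgroup of $P$ containing $T'$, and $P$ is the stabiliser of the highest weight line in the irreducible module of highest weight $\chi$. Hence (ii) holds with $M=P$.
\end{proof}

Set $q=p^2$, so that $q\geq4$. If the diagram is a path, let $n=l$. Otherwise let $n=l-1$, and renumber the nodes so that $1,\dots,n$ form a path and $l$ is joined to a node $b$ with $1<b<n$.

\begin{lem}\label{lem:weights}
There is a weighting for which the ratios $w_{i+1}/w_i$ $(1\leq i\leq n-2)$, and also $w_n/w_l$ if $n<l$, all lie in $\{q,q^2,q^3,\dots\}$.
\end{lem}

\begin{proof}
For $i<n$, the number $w_i$ is $a_{i,i+1}c_{i+1}$ plus terms involving only $c_1,\dots,c_i$ and, if $i=b$, also $c_l$. Starting from $c_1=1$, prescribe $w_1,w_2,\dots,w_{n-1}$ in turn to be increasing powers of $q$, each so large that the resulting rational number $c_{i+1}$ is positive. This settles the case $n=l$.

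If $n<l$, pause once $c_b$ has been found. Fix a power $Q>c_b$ of $q$ and set $c_l=(zQ-c_b)/2$, where $z\in[1,2]$ is a parameter. Then $c_l>0$ and $w_l=zQ$. Now continue, choosing $w_b,\dots,w_{n-1}$ independently of $z$ and so large that $c_{b+1},\dots,c_n$ are positive for all $z\in[1,2]$. These $c_i$ are affine functions of $z$ with rational coefficients. At the last step we may also ensure that $w_{n-1}>Q$ and $2c_n>w_{n-1}$. As $w_n=c_{n-1}+2c_n$ and $w_{n-1}\geq2c_{n-1}+c_n$, we get $w_{n-1}<w_n<2w_{n-1}$. So the affine map $z\mapsto w_n/w_{n-1}$ sends $[1,2]$ into itself, and it has a rational fixed point there. For this value of $z$ we have $w_n/w_l=w_{n-1}/Q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
By definition, a surjective morphism sends epimorphic subgroups to epimorphic subgroups, so we may assume that $G$ is simply connected. Take the weighting of Lemma~\ref{lem:weights} and put
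\[
y(t)=\prod_{i=1}^{n-1}x_i(t^{w_i/w_1}),\qquad
y'(t)=\prod_{i=n}^{l}x_i(t^{w_i/w_l}).
\]
These are commuting homomorphisms $k\to A$ whose images are normalised by $S$. Their derivatives at $0$ are root vectors $e_{\beta_1}$ and $e_{\beta_l}$. Hence $H=S\,y(k)\,y'(k)$ is a connected solvable subgroup of dimension three, and $e_{\beta_1},e_{\beta_l}\in L(H)$.

We claim that every $H$-stable subspace of $L(G)$ is $A$-stable. Root strings have at most four terms, so $\Ad x_i(t)=\sum_{d=0}^3t^dE_{i,d}$ for certain operators $E_{i,d}$ with $E_{i,0}=1$. Therefore
\[
\Ad y(t)=\sum_{0\leq d_1,\dots,d_{n-1}\leq3}t^{\sum_i d_iw_i/w_1}\,E_{1,d_1}\cdots E_{n-1,d_{n-1}}.
\]
The $w_i/w_1$ are distinct powers of $q\geq4$, so the exponents of $t$ are distinct, by uniqueness of expansions in base $q$. A subspace stable under $y(k)$ is stable under each coefficient of this polynomial, and in particular under every $E_{i,d}$ with $i<n$. The same argument applies to $y'$, and the claim follows.

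Suppose that $H$ is not epimorphic, and take $M$ as in Lemma~\ref{lem:dichotomy}. By the claim, $L(M)$ is $A$-stable.

In case (i), let $d=\dim M$ and consider the line $\bigwedge^dL(M)\subseteq\bigwedge^dL(G)$. It is fixed pointwise by $S$, because $M$ is reductive, and by $A$, because $A$ is unipotent. By \eqref{eq:SA} it is fixed by $G$, so $L(M)$ is a $G$-submodule of $L(G)$. Every root is conjugate to $\beta_1$ or $\beta_l$ under the Weyl group, since if there are two root lengths then they occur at the two ends of the diagram. So $L(M)$ contains all root vectors. These generate the Lie algebra $L(G)$, as $G$ is simply connected. Hence $M=G$, a contradiction.

In case (ii), $M$ is the full stabiliser of $L(M)$, because any larger parabolic subgroup contains a representative of a reflection which does not preserve the set of roots of $M$. So $A\leq M$. Being unipotent, $A$ fixes the $S$-fixed vector in (ii). By \eqref{eq:SA} so does $G$, and again $M=G$. This contradiction shows that $H$ is epimorphic.
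\end{proof}

\begin{thebibliography}{99}

\bibitem{BB1} F.~Bien and A.~Borel, \emph{Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 649--653.

\bibitem{BB2} F.~Bien and A.~Borel, \emph{Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques II}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 1341--1346.

\bibitem{Bourb} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Brion} M.~Brion, \emph{Epimorphic subgroups of algebraic groups}, Math. Res. Lett. \textbf{24} (2017), 1649--1665.

\bibitem{Gross} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, Berlin, 1997.

\bibitem{Kempf} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

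\bibitem{Pan} D.~I.~Panyushev, \emph{Wide subalgebras of semisimple Lie algebras}, Algebr. Represent. Theory \textbf{17} (2014), 931--944; arXiv:1301.0488.

\bibitem{Pet} A.~Petukhov, \emph{A geometric description of epimorphic subgroups}, arXiv:1007.1348.

\bibitem{Rich} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem{SimTe} I.~I.~Simion and D.~M.~Testerman, \emph{On minimal epimorphic subgroups in simple algebraic groups of rank $2$}, J. Pure Appl. Algebra \textbf{228} (2024), no.~6, 107572.

\bibitem{Spr} T.~A.~Springer, \emph{Linear algebraic groups}, second edition, Progress in Mathematics 9, Birkh\"auser, Boston, 1998.

\bibitem{TT} D.~M.~Testerman and A.~R.~Thomas, \emph{Epimorphic subgroups of simple algebraic groups}, arXiv:2505.01304.

\end{thebibliography}

\end{document}
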